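\documentclass[11pt]{scrartcl}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\Q}{\mathcal Q}
\newcommand{\T}{\mathcal T}
\newcommand{\Z}{\mathcal Z}
\newcommand{\sH}{\mathsf H}
\newcommand{\Kmod}{K^{\mathrm{mod}}}
\newcommand{\bt}{\boxtimes}
\DeclareMathOperator{\Vect}{Vec}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\BrPic}{BrPic}
\DeclareMathOperator{\End}{End}
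\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\FPdim}{FPdim}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\rk}{rk}

\title{Semisimplicity of Grothendieck Rings of Module Categories over Twisted Drinfeld Doubles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a finite group with a $3$-cocycle $\omega$. We prove that the
complexified Grothendieck ring of $\Rep(D^\omega(G))$-module categories is
semisimple exactly when $G$ has no noncyclic subgroup on which $\omega$ is
inflated from a cyclic quotient. Under this condition we compute the Gram
determinant of every stratum, and we use it to decide semisimplicity over
every coefficient field. We extend the classification to the doubles of all
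weakly group-theoretical semisimple quasi-Hopf algebras. Among the Hopf
algebras in this class, only the group algebras of cyclic groups give a
semisimple algebra.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $\B$ be a non-degenerate braided fusion category over an algebraically
closed field $k$ of characteristic zero. Relative tensor product makes the
Grothendieck group $\Kmod(\B)$ of $\B$-module categories into a ring of finite
rank, and this ring can have a radical. Nikshych \cite[Corollary~4.10]{N} showed
that for $\B=\Rep(D(G))$ its complexification is semisimple if and only if the
finite group $G$ is cyclic. We solve the same problem for all twisted doubles
$D^\omega(G)$, with coefficients in an arbitrary field, and then for the doubles
of all weakly group-theoretical semisimple quasi-Hopf algebras. For a fusion
category $\A$ we use the identification \cite{ENO1,Gr}
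\[
 R(\A):=K_0(\mathbf{Bimod}(\A))\cong\Kmod(\Z(\A)),
\]
and we put $R_G^\omega:=R(\Vect_G^\omega)\cong\Kmod(\Rep(D^\omega(G)))$.

Call a subgroup $H\leq G$ \emph{$\omega$-cyclic} if the class of $\omega|_H$ in
$H^3(H,k^\times)$ is inflated from a cyclic quotient of $H$, possibly the trivial
one. Our main result, Theorem~\ref{thm:main}, says in characteristic zero that
$\mathbb C\otimes R_G^\omega$ is semisimple if and only if
\begin{equation}
\label{eq:C}
 \text{every $\omega$-cyclic subgroup of $G$ is cyclic.}\tag{C}
\end{equation}
When $\omega=1$ all subgroups are $\omega$-cyclic, and this is Nikshych's
theorem. In general \eqref{eq:C} can be tested on three families of small
subgroups (Lemma~\ref{lem:three}). It holds for every cocycle on a cyclic group,
for every nontrivial class on $Q_8$, and for a suitable class on each finite
subgroup of $SU(2)$ or $SO(3)$, including the simple group $A_5$. Unlike in the
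untwisted case, semisimplicity is not detected by the ideal of bimodule
categories that factor through $\Vect$ (Example~\ref{ex:S3}).

The ring $R_G^\omega$ is filtered by strata. They are indexed by the Morita
classes of the categories $\Q=\Vect_{H/N}^\alpha$, where $N\triangleleft H\leq G$
and $\alpha$ inflates to $\omega|_H$, and each has an integral Gram matrix
$M_\Q$. If \eqref{eq:C} fails, we exhibit a null vector of one of these matrices.
If \eqref{eq:C} holds, we prove that all of them are positive definite and that,
in the notation of Subsection~\ref{sub:Mackey},
\begin{equation}
\label{eq:introdet}
 \det M_\Q=\prod_{y\in G\backslash Y_\Q}\Biggl(
 \frac{|G_y|}{|\Q|\,|\Gamma_y|}
 \prod_{p\,\mid\,|N_y|,\ p\,\nmid\,|\Q|}\bigl(1-p^{-2}\bigr)\Biggr).
\end{equation}
This formula leads to the criterion over a field $F$ of characteristic $\ell>0$.
Besides \eqref{eq:C}, one needs $\ell\nmid|\BrPic(\Q)|$ for all $\Q$ as above, and
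one condition for each subgroup of prime order. The result is new even for
$\omega=1$: if $|G|=n>1$, then $F\otimes R_G^1$ is semisimple exactly when $G$ is
cyclic and $\ell$ does not divide $2J_2(n)$, where
\[
 J_2(n)=n^2\prod_{p\mid n}(1-p^{-2})
\]
is Jordan's totient (Corollary~\ref{cor:untwisted}).

Finally, let $\sH$ be a semisimple quasi-Hopf algebra such that $\Rep(\sH)$ is
weakly group-theoretical, that is, Morita equivalent to a nilpotent fusion
category. We prove that $F\otimes\Kmod(\Rep(D(\sH)))$ is never semisimple unless
$\Rep(\sH)$ is group-theoretical (Theorem~\ref{thm:wgt}). So the twisted doubles
found above are the only examples. If $\sH$ is a Hopf algebra, then
\begin{equation}
\label{eq:introHopf}
 \mathbb C\otimes\Kmod(\Rep(D(\sH)))\text{ is semisimple}
 \iff \sH\cong k[C_n]\text{ for some }n
\end{equation}
(Theorem~\ref{thm:Hopf}). We have not been able to remove the weakly
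group-theoretical hypothesis. To our knowledge no semisimple quasi-Hopf algebra
is known to violate it, and it is automatic if \cite[Question~2]{ENO2} has a
negative answer.

\medskip
\noindent\textbf{Relation to previous work.}
For the ordinary double Burnside algebra, the cyclicity criterion is due to Bouc
\cite[Proposition~6.1.7]{Bo}. Nikshych \cite{N} obtained the criterion for
$\mathbb C\otimes R_G^1$ from the Gram matrix of Lagrangian algebras and, for
cyclic groups, from an inverse semigroup. We use two of his results on that Gram
matrix \cite[Theorem~3.4 and Proposition~3.10]{N}. Our Mackey formula is the
twisted form of \cite[Theorem~4.3]{N}, and the triangular factorization behind
\eqref{eq:introdet} is modeled on \cite[Lemma~3.9]{N}.

The closest work is that of Chinburg and Nikshych \cite{CN}. Starting from the
description of Lagrangian algebras in \cite{DNO}, they stratify $\Kmod(\B)$ by
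the localizations of $\B$, give a sandwich formula for each stratum, and reduce
semisimplicity over $\mathbb C$ to that of the strata. They compute examples,
among them $D(S_3)$ and the doubles of elementary abelian groups of odd order.
Section~\ref{sect:strata} below is a version of their stratification for pointed
categories, and the idea is theirs. We give direct proofs because we need it over
arbitrary fields. Sections of $(G,\omega)$ appear in the classification of
\'etale algebras in \cite{D,DS,CN}. What is new here is the evaluation of the
Gram determinants of all strata and the classification that results.
Section~\ref{sect:Hopf} combines Natale's theorem on cores \cite{Na} with the
relation between the two rulings of a hyperbolic quadric, which is used for
pointed centers in \cite{N,CN}.

\medskip
\noindent\textbf{Outline.}
Section~\ref{sect:strata} reduces semisimplicity to the matrices $M_\Q$, and
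Section~\ref{sect:Gram} computes them. Section~\ref{sect:main} proves the
criterion for twisted doubles and gives examples. Section~\ref{sect:Hopf} treats
quasi-Hopf and Hopf algebras.

\section{Sections and strata}
\label{sect:strata}

All module categories are finite semisimple. For fusion categories $\C$ and $\D$,
let $B(\C,\D)$ be the free abelian group on the equivalence classes of
indecomposable $\C$--$\D$ bimodule categories, which we call \emph{basis
elements}. We write relative tensor product as juxtaposition. Passing to the
opposite category gives an involution $b\mapsto b^\vee$ that reverses products
and inverts invertible basis elements \cite{ENO1}. The ring $R(\C)=B(\C,\C)$
depends only on the Morita class of $\C$, and its invertible basis elements form
the finite group $\BrPic(\C)$.

\subsection{Bimodule categories over pointed categories}

Write ${}_\Phi\M$ for the restriction of a left module category along a tensor
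functor $\Phi$, and $|\Q|$ for the number of simple objects of a pointed category
$\Q$. We use three standard facts; see \cite[Proposition~4.2]{ENO1} and
\cite{EGNO}.
\begin{enumerate}
\item[(F1)] A $\C$--$\D$ bimodule structure on a right $\D$-module category $\M$
is a tensor functor $\C\to\End_\D(\M)$. If $\M$ is indecomposable over $\D$, the
target is a fusion category of dimension $\FPdim(\D)$. The bimodule category is
invertible if and only if it is indecomposable over $\D$ and this functor is an
equivalence.
\item[(F2)] Tensor functors $\Vect_G^\omega\to\Vect_Q^\alpha$ inducing a
homomorphism $f:G\to Q$ exist if and only if $f^*[\alpha]=[\omega]$. Their
isomorphism classes then form a torsor over $H^2(G,k^\times)$.
\item[(F3)] For tensor functors $\Phi,\Phi':\C\to\Q$, the bimodule categories
${}_\Phi\Q$ and ${}_{\Phi'}\Q$ are equivalent if and only if $\Phi'$ is isomorphic
to the conjugate of $\Phi$ by an invertible object of $\Q$.
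\end{enumerate}
Until Section~\ref{sect:Hopf}, $\C=\Vect_G^\omega$, and $\D$ and $\Q$ are pointed.
For $T\subseteq G$, let $\C_T$ be the subcategory spanned by the simple objects
$\delta_t$, $t\in T$. For $H\leq G$ put $\Ind_H^G=\C\bt_{\C_H}-$.

\begin{definition}
A \emph{section} of $\C$ is a triple $s=(H,\Q_s,\Phi)$, where $H\leq G$ and
$\Phi:\C_H\to\Q_s$ is a surjective tensor functor. Its \emph{kernel} is
$N=\{h\in H\mid\Phi(\delta_h)\cong\mathbf1\}$, and its \emph{target} is $\Q_s$. We put
$x_s=[\Ind_H^G({}_\Phi\Q_s)]\in B(\C,\Q_s)$.
\end{definition}

By (F2), the targets are the categories $\Vect_{H/N}^\alpha$ such that $[\alpha]$
inflates to $[\omega|_H]$.

Let $b=[\M]$ be a basis element of $B(\C,\D)$. The group $G$ acts transitively on
the indecomposable right $\D$-module summands of $\M$. If $\M_0$ is one of them
and $H$ is its stabilizer, then $\M\simeq\Ind_H^G\M_0$. Hence induction gives a
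bijection
\begin{equation}
\label{eq:pairs}
 G\backslash\{(H,m)\}\xrightarrow{\ \sim\ }\{\text{basis elements of }B(\C,\D)\}.
\end{equation}
Here $m\in B(\C_H,\D)$ is the class of a bimodule category that is indecomposable
over $\D$, and $g\in G$ sends $(H,m)$ to $({}^gH,{}^gm)$ with ${}^gm=[\C_{gH}]\,m$.

The image of $\C_H\to\End_\D(\M_0)$ is pointed. So $\M_0$ determines a section $s$
and a basis element $b_0=[\M_0]\in B(\Q_s,\D)$ with $b=x_sb_0$. If $\M_0$ is
replaced by $\delta_g\triangleright\M_0$, conjugation by $\delta_g$ identifies the
two sections. We can therefore define the left and right \emph{heights}
\[
 h_l(b)=|\Q_s|,\qquad h_r(b)=h_l(b^\vee).
\]
By (F1), both are at most $\min\{|\C|,|\D|\}$. One has $h_l(b)=|\C|$ exactly when
$\M$ is indecomposable over $\D$ and $\C\to\End_\D(\M)$ is fully faithful. If
$|\C|=|\D|$, this means that $b$ is invertible.

\subsection{Factorization through sections}

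\begin{lemma}
\label{lem:height}
Let $s=(H,\Q,\Phi)$ be a section of $\C$ and let $b$ be a basis element of
$B(\Q,\D)$. Then $x_sb$ is a basis element with the same left and right heights
as $b$.
\end{lemma}

\begin{proof}
Let $b=[\N]$, so that $x_sb=[\Ind_H^G({}_\Phi\N)]$. Let $\N_0$ be an indecomposable
right summand of $\N$, and let $H_1\leq H$ be the preimage of its stabilizer. Then
$x_sb=[\Ind_{H_1}^G({}_\Phi\N_0)]$ is a basis element. Since $\Phi$ is surjective,
the image in $\End_\D(\N_0)$ is unchanged, and so is $h_l$.

The indecomposable left summands of $\Ind_H^G({}_\Phi\N)$ are the categories
$\Ind_H^G({}_\Phi\N_1)$, with $\N_1$ an indecomposable left summand of $\N$. The
two have the same right stabilizer. The functors
\[
 \End_\Q(\N_1)\longrightarrow\End_{\C_H}({}_\Phi\N_1)
 \longrightarrow\End_\C(\Ind_H^G({}_\Phi\N_1))
\]
are fully faithful. For the first this follows from the surjectivity of $\Phi$.
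For the second it follows from Frobenius reciprocity, since $\N_1$ is a full
subcategory of the induced category. Thus $h_r$ is unchanged.
\end{proof}

\begin{proposition}
\label{prop:factor}
Every basis element $b\in B(\C,\D)$ has the form $x_sux_t^\vee$, where $s$ and $t$
are sections of $\C$ and $\D$, and $u\in B(\Q_s,\Q_t)$ is invertible. The two
heights of $b$ equal $|\Q_s|$; denote this number by $\hgt(b)$. Every constituent
of a product $bc$ of basis elements has height at most $\min\{\hgt(b),\hgt(c)\}$.
\end{proposition}

\begin{proof}
Write $b=x_sb_0$ with $h_l(b_0)=|\Q_s|$. By symmetry, $b_0=ux_t^\vee$ with
$h_r(u)=|\Q_t|$. Lemma~\ref{lem:height} gives $h_l(u)=|\Q_s|$. Both heights of $u$
are at most $\min\{|\Q_s|,|\Q_t|\}$, so $|\Q_s|=|\Q_t|$ and $u$ is invertible. The
lemma now gives $h_l(b)=h_r(b)=|\Q_s|$. It also shows that the constituents of
$bc=x_s(b_0c)$ have the same heights as those of $b_0c$, which are at most
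$|\Q_s|$. The bound by $\hgt(c)$ follows by duality.
\end{proof}

Let $X_\Q=X(\C,\Q)$ be the set of basis elements of $B(\C,\Q)$ of height $|\Q|$.
These are the products $x_su$ with $u\in B(\Q_s,\Q)$ invertible. The group
$\Gamma_\Q=\BrPic(\Q)$ acts on $X_\Q$ from the right. Let $\mathfrak S$ be a set of
representatives of the Morita classes of targets of sections of $\C$.

\begin{proposition}
\label{prop:basis}
The map $(x,y)\mapsto xy^\vee$ induces a bijection from
$\coprod_{\Q\in\mathfrak S}(X_\Q\times X_\Q)/\Gamma_\Q$ to the basis of $R_G^\omega$.
\end{proposition}

\begin{proof}
The map is well defined by Lemma~\ref{lem:height} and surjective by
Proposition~\ref{prop:factor}. Suppose $b=xy^\vee=x'y'^\vee$ with $x,y\in X_\Q$ and
$x',y'\in X_{\Q'}$. Write $x=x_su$ and $x'=x_{s'}u'$, and put $z=uy^\vee$ and
$z'=u'y'^\vee$. Since $z$ has height $|\Q_s|$, it is indecomposable as a right
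$\C$-module category and $\Q_s$ acts on it fully faithfully. So $(s,z)$ is the pair
determined by a right summand of $b=x_sz$, and the same holds for $(s',z')$.

The two summands differ by some $g\in G$. Conjugation by $\delta_g$ gives a tensor
equivalence $\theta:\Q_s\to\Q_{s'}$ that identifies the two pairs. For
$v=[{}_\theta\Q_{s'}]$ this means that $x_{s'}=x_sv$ and $z=vz'$. The element
$w=u^{-1}vu'\in B(\Q,\Q')$ is invertible, so $\Q=\Q'$, and $(x',y')=(xw,yw)$.
\end{proof}

\subsection{Strata and their Gram matrices}

For $a,b\in B(\C,\Q)$, let $\langle a,b\rangle$ be the coefficient of the identity
in $a^\vee b\in R(\Q)$. This form is symmetric and $\Gamma_\Q$-invariant, and the
coefficient of $u\in\Gamma_\Q$ in $a^\vee b$ is $\langle au,b\rangle$. By
Proposition~\ref{prop:factor}, basis elements outside $X_\Q$ lie in its radical.
Define the \emph{Gram matrix}
\[
 M_\Q=\bigl(\langle x,y\rangle\bigr)_{x,y\in X_\Q}.
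\]
Up to reindexing, it depends only on the Morita class of $\Q$.

\begin{proposition}
\label{prop:criterion}
Let $F$ be a field. The algebra $F\otimes R_G^\omega$ is semisimple if and only if
$|\Gamma_\Q|$ and $\det M_\Q$ are nonzero in $F$ for every $\Q\in\mathfrak S$. In that
case
\begin{equation}
\label{eq:Wedderburn}
 F\otimes R_G^\omega\cong\prod_{\Q\in\mathfrak S}\End_{F\Gamma_\Q}(FX_\Q).
\end{equation}
\end{proposition}

\begin{proof}
The basis elements of height at most $d$ span an ideal $I_d$. For $y\in X_\Q$ and
$z\in X_{\Q'}$ with $|\Q|=|\Q'|=d$, the constituents of $y^\vee z$ of height $d$ are
the invertible ones, and they occur only if $\Q=\Q'$. So $I_d/I_{d-1}$ is the
product of the algebras $S_\Q$ with $|\Q|=d$, where $S_\Q$ has the $F$-basis
$(X_\Q\times X_\Q)/\Gamma_\Q$ and the multiplication
\[
 (xy^\vee)(zw^\vee)=\sum_{u\in\Gamma_\Q}\langle yu,z\rangle\,(xu)w^\vee.
\]
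A finite-dimensional algebra, unital or not, is semisimple when it has no nonzero
nilpotent ideal. This property passes to ideals, quotients and extensions. Hence
$F\otimes R_G^\omega$ is semisimple if and only if every $S_\Q$ is, and it is then
their product.

Fix $\Q$ and omit it from the notation. Put $E=\End_{F\Gamma}(FX)$, and in terms of
matrix units define
\[
 \tau,\rho:S\longrightarrow E,\qquad
 \tau(xy^\vee)=\sum_{u\in\Gamma}e_{xu,yu},\qquad \rho(a)=\tau(a)M.
\]
Then $a\cdot(zw^\vee)=(\rho(a)z)w^\vee$, so $\rho$ is an algebra homomorphism whose
kernel has square zero. The orbit sums of matrix units form a basis of $E$, and
$\tau$ sends $xy^\vee$ to $|\Gamma_x\cap\Gamma_y|$ times the corresponding orbit sum.
In particular, $\dim S=\dim E$.

If $|\Gamma|$ and $\det M$ are nonzero in $F$, then $\rho$ is an isomorphism and $E$
is semisimple by Maschke's theorem. Conversely, let $S$ be semisimple. Then $\rho$
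is injective, hence bijective. Therefore $M$ is invertible and $\tau$ is injective,
so $|\Gamma_x|\neq0$ in $F$ for $x\in X$. The corner $\End_{F\Gamma}(F[x\Gamma])$ of
$E$ is semisimple. The all-ones matrix $\mathbf J$ spans an ideal in it, and
$\mathbf J^2=|x\Gamma|\,\mathbf J$. Thus $|x\Gamma|\neq0$, and so $|\Gamma|\neq0$ in $F$.
\end{proof}

\section{Computation of the Gram matrices}
\label{sect:Gram}

\subsection{Mackey and Clifford formulas}
\label{sub:Mackey}

Fix $\Q$ and write $\Gamma=\Gamma_\Q$. Let $Y_\Q$ be the set of pairs $y=(H,m)$ as in
\eqref{eq:pairs} such that $m=[\M]$ and $\C_H\to\End_\Q(\M)$ is surjective. Let
$N_y\triangleleft H$ be the kernel of this functor, so that $[H:N_y]=|\Q|$. The
groups $G$ and $\Gamma$ act on $Y_\Q$, the latter by $(H,m)u=(H,mu)$. We denote the
stabilizers by $G_y$ and $\Gamma_y$. The map $y\mapsto\bar y=\Ind_H^Gm$ identifies
$G\backslash Y_\Q$ with $X_\Q$.

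\begin{lemma}
\label{lem:Mackey}
Let $y=(H,m)$ and $y'=(H',m')$ lie in $Y_\Q$, and put $I_g=H\cap{}^gH'$. Then
\[
 \bar y^\vee\bar y'=\sum_{g\in H\backslash G/H'}(m|_{I_g})^\vee\,({}^gm'|_{I_g}).
\]
The term indexed by $g$ has no invertible constituent unless $I_gN_y=H$ and
$I_g\,{}^gN_{y'}={}^gH'$, that is, unless both restrictions belong to $Y_\Q$.
\end{lemma}

\begin{proof}
The left side is $m^\vee[\C]\,m'$, and $\C=\bigoplus_g\C_{HgH'}$ as a
$\C_H$--$\C_{H'}$ bimodule category. Since $\C_H$ is free over $\C_{I_g}$, tensor
product gives an equivalence $\C_H\bt_{\C_{I_g}}\C_{gH'}\simeq\C_{HgH'}$. This
proves the formula. The height of $m|_{I_g}$ is $[I_gN_y:N_y]$, and similarly for
the other factor, so the last assertion follows from
Proposition~\ref{prop:factor}.
\end{proof}

\begin{lemma}
\label{lem:Clifford}
Let $y=(I,m)$ and $y'=(I,m')$ in $Y_\Q$ have the same cyclic kernel $N$. Then
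$\langle m,m'\rangle=0$ unless $m=m'$. The product $m^\vee m$ has exactly
$|\widehat N^I|$ invertible constituents, counted with multiplicity, where
$\widehat N^I$ is the group of $I$-invariant characters of $N$. Consequently,
$\langle m,m\rangle=|\widehat N^I|/|\Gamma_y|$.
\end{lemma}

\begin{proof}
Write $m=[{}_\Phi\cP]\,u$ and $m'=[{}_{\Phi'}\cP']\,u'$, where $\Phi$ and $\Phi'$ are
surjective and $u$ and $u'$ are invertible. Both $\cP$ and $\cP'$ have group of
simple objects $Q=I/N$. Then $m^\vee m'=u^{-1}[\T]u'$ with $\T=\cP\bt_{\C_I}\cP'$. By
the standard construction of the relative tensor product \cite{Ta}, $\T$ is the
idempotent completion of the additive category generated by objects $a\bt a'$,
with
\begin{equation}
\label{eq:Hom}
 \Hom(a\bt a',c\bt c')=\bigoplus_{i\in I}
 \Hom(a,c\otimes\Phi(\delta_i))\otimes\Hom(\Phi'(\delta_i)\otimes a',c').
\end{equation}
Composition is graded by $I$.

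Put $t=\mathbf1\bt\mathbf1$. By \eqref{eq:Hom}, $\End(t)$ is a twisted group algebra
of $N$. It is commutative because $N$ is cyclic, so $t$ is a sum of $|N|$ pairwise
non-isomorphic simple objects $t_j$. The balancing gives isomorphisms
\[
 \beta_i:\Phi(\delta_i)\triangleright t\xrightarrow{\ \sim\ }
 t\triangleleft\Phi'(\delta_i),\qquad i\in I,
\]
compatible with the tensor structures of $\Phi$ and $\Phi'$. Thus $I$ permutes the
$t_j$, through $Q$. For $a,a'\in Q$, the objects $a\triangleright t$ and
$t\triangleleft a'$ have a common summand only if $a=a'$. Hence the indecomposable
bimodule summands $\T_j\ni t_j$ of $\T$ correspond to the $I$-orbits on $\{t_j\}$.
The stabilizer of $t_j$ in $Q\times Q$ is the diagonal copy of its stabilizer in
$Q$.

If $t_j$ is not fixed by $I$, then $\T_j$ is decomposable over $\cP'$ and is not
invertible. If $t_j$ is fixed, the $\beta_i$ restrict to $t_j$, since it has
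multiplicity one in $t$. Then $a'\mapsto t_j\triangleleft a'$ is an equivalence of
$\C_I$--$\cP'$ bimodule categories ${}_{\Phi'}\cP'\simeq{}_\Phi\T_j$. By
Lemma~\ref{lem:height}, $\T_j$ has height $|Q|$, so it is invertible. We conclude
that the invertible constituents $v$ of $[\T]$ correspond to the fixed $t_j$, and
that they satisfy $[{}_\Phi\cP]\,v=[{}_{\Phi'}\cP']$. If $\langle m,m'\rangle\neq0$, we
may take $v=uu'^{-1}$, which gives $m=m'$.

Now let $\Phi'=\Phi$. The functor $\T\to\cP$ given by tensor product sends $t$ to
$\mathbf1$ and each $\beta_i$ to an identity. It defines an $I$-invariant character
$\chi$ of $\End(t)$. Let $e_n$ be the element of degree $n$ with $\chi(e_n)=1$.
These elements identify $\End(t)$ with $k[N]$, and $I$ permutes them by
conjugation of degrees. So the number of fixed $t_j$ is $|\widehat N^I|$. Finally,
the coefficient of $w\in\Gamma$ in $m^\vee m$ is $\langle mw,m\rangle$. By the first
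part it equals $\langle m,m\rangle$ for $w\in\Gamma_y$ and is zero otherwise.
\end{proof}

\subsection{Singular Gram matrices}

We say that $\omega$ is trivial on a subgroup if the class of its restriction is
trivial.

\begin{lemma}
\label{lem:three}
Condition \eqref{eq:C} holds if and only if
\begin{enumerate}
\item[\textup{(a)}] no subgroup isomorphic to $C_p\times C_p$, with $p$ prime, is
$\omega$-cyclic;
\item[\textup{(b)}] $\omega$ is nontrivial on every subgroup isomorphic to $Q_8$;
\item[\textup{(c)}] $N_G(P)=C_G(P)$ for every subgroup $P$ of prime order on which
$\omega$ is trivial.
\end{enumerate}
\end{lemma}

\begin{proof}
Clearly \eqref{eq:C} implies (a) and (b). If (c) fails for $P$, some element $h$ of
prime power order prime to $|P|$ normalizes $P$ without centralizing it. On
$P\rtimes\langle h\rangle$, the class of $\omega$ agrees with the inflation of
$\omega|_{\langle h\rangle}$, since the two agree on Sylow subgroups. So
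\eqref{eq:C} fails.

Conversely, let $H$ be a minimal noncyclic $\omega$-cyclic subgroup. Subgroups of
$H$ are $\omega$-cyclic, so all its proper subgroups are cyclic. By \cite{MM}, such
a group is $C_p\times C_p$, $Q_8$, or a nonabelian group $C_p\rtimes C_{q^n}$ with
$p\neq q$ prime. In the first case (a) fails. In the third, $C_p=[H,H]$, so $\omega$
is trivial on $C_p$ and (c) fails. In the second, $\omega|_H$ is inflated from $C_2$.
The nontrivial class in $H^3(C_2,k^\times)$ is the image of the cube of the
generator of $H^1(C_2,\mathbb F_2)$, and every element of $H^1(Q_8,\mathbb F_2)$ has
cube zero. So (b) fails.
\end{proof}

For odd $p$, the group $H^3(C_p\times C_p,k^\times)\cong H^4(C_p\times C_p,\mathbb Z)$
is the space of quadratic forms on $\mathbb F_p^2$, and (a) asks that the form be
non-degenerate. For $p=2$, it asks that $\omega$ be nontrivial on an odd number of
the three subgroups of order $2$.

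\begin{proposition}
\label{prop:singular}
If \eqref{eq:C} fails, then $\det M_\Q=0$ for some $\Q\in\mathfrak S$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:three} and its proof, $\C$ has a section $s=(H,\E,\Psi)$ whose
target $\E$ has group $E$ and is of one of the following types.
\begin{enumerate}
\item[(1)] $E=C_p\times C_p$ and $\E=\Vect_E$. This includes the failure of (b), since
$Q_8$ maps onto $C_2\times C_2$.
\item[(2)] $E=N\times S$ with $|N|=|S|=p$, and $\E=\Vect_E^{f^*\alpha}$ with
$[\alpha]\neq1$.
\item[(3)] $E=N\rtimes S$ is nonabelian, $|N|=p$, $S$ is cyclic of prime power order
prime to $p$, and $\E=\Vect_E^{f^*\alpha}$.
\end{enumerate}
Here $f:E\to S$ is the projection. Call an element of $X(\E,\Q)$ \emph{full} if its
subgroup in \eqref{eq:pairs} is $E$. We will find $\Q$ and a null vector
$z\in\mathbb ZX(\E,\Q)$ of the Gram form whose coefficients at the full elements
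are nonnegative and not all zero.

This suffices. Indeed, $x_sz\in\mathbb ZX(\C,\Q)$ by Lemma~\ref{lem:height}, and
$\langle x,x_sz\rangle=\langle x_s^\vee x,z\rangle=0$ for all $x$. Multiplication by
$x_s$ sends the full elements to elements with subgroup $H$, and the others to
elements with smaller subgroups. Hence $x_sz\neq0$.

In case (1), take $\Q=\Vect$. Write $[L,\psi]$ for the $\Vect_E$-module category
given by $L\leq E$ and $\psi\in H^2(L,k^\times)$. By \cite[Proposition~3.10]{N},
\[
 z=[1,1]+\sum_{\psi\in H^2(E,k^\times)}[E,\psi]-\sum_{|L|=p}[L,1]
\]
is a null vector.

In cases (2) and (3), take $\Q=\E_S=\Vect_S^\alpha$. Put $r=p$ in case (2) and $r=1$
in case (3). Then $N$ has $r$ conjugacy classes of complements $S'$, and
\[
 r=|H^2(E,k^\times)|=|\widehat N^E|=[N_E(S'):S'].
\]
Every element of the set $Y_\Q$ for $\E$ has either subgroup $E$ and kernel $N$, or
subgroup a complement to $N$ and trivial kernel. In case (3) this follows by
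comparing orders. In case (2), the cocycle is nontrivial on each complement, so
$N$ is the only possible kernel of order $p$. Moreover, $\Vect_N$ is not Morita
equivalent to $\Q$, as it has two indecomposable module categories and $\Q$ has
one.

For a complement $S'$, the possible $m$ are the invertible elements of
$B(\E_{S'},\Q)$, and $\E_{S'}\simeq\Q$. So the elements of $X(\E,\Q)$ that are not
full form $r$ orbits under $\Gamma$, with representatives $y_1,\dots,y_r$. If $m$ is
full, then $m|_S\in\Gamma$, so its orbit has exactly one member with $m|_S=1$. That
member is $[{}_\Phi\Q]$ for a tensor functor $\Phi$ inducing $f$. Since
$H^2(S,k^\times)=1$, every such $\Phi$ restricts to the identity of $\Q$ up to
isomorphism, and conjugation by an invertible object of $\Q$ is isomorphic to the
identity. By (F2) and (F3), there are exactly $r$ orbits of full elements, with
representatives $x_1,\dots,x_r$.

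Let $\epsilon(a,b)=\sum_{u\in\Gamma}\langle a,bu\rangle$, the number of invertible
constituents of $a^\vee b$. It depends only on the $\Gamma$-orbits of $a$ and $b$.
Lemma~\ref{lem:Clifford} gives $\epsilon(x_i,x_j)=r\delta_{ij}$.
Lemma~\ref{lem:Mackey} gives $\epsilon(x_i,y_j)=1$ and
$\epsilon(y_i,y_j)=r\delta_{ij}$. Therefore
$z=\sum_{u\in\Gamma}\sum_{i=1}^r(x_i-y_i)u$ is a null vector of the required form.
\end{proof}

\subsection{The determinant formula}

Assume \eqref{eq:C} throughout this subsection. Fix $\Q\in\mathfrak S$, and let $\pi$
be the set of primes that do not divide $|\Q|$.

\begin{lemma}
\label{lem:structure}
Let $y=(H,m)\in Y_\Q$ and $N=N_y$.
\begin{enumerate}
\item[\textup{(i)}] The group $N$ is cyclic and central in $H$. One has
$H=D\times H_0$, where $D$ is the Hall $\pi$-subgroup of $N$ and $H_0$ is a
$\pi'$-group.
\item[\textup{(ii)}] If $I\leq H$ and $IN=H$, then $H_0\leq I$.
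\item[\textup{(iii)}] Every element of $Y_\Q$ with subgroup $H$ has kernel $N$.
\item[\textup{(iv)}] Put $y_0=(H_0,m|_{H_0})$. The map $y\mapsto(y_0,D)$ is a
bijection from $Y_\Q$ to the set of pairs in which $y_0\in Y_\Q$ has a $\pi'$-group
$H_0$ as its subgroup and $D$ is a cyclic $\pi$-subgroup of $C_G(H_0)$ on which
$\omega$ is trivial. It is equivariant for $G$ and for $\Gamma$, which acts only on
$y_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $h\in H$, the cocycle $\omega$ on $\langle N,h\rangle$ is inflated from the
cyclic group $\langle N,h\rangle/N$. So $\langle N,h\rangle$ is cyclic, and $N$ is
cyclic and central. Now $D$ is a central Hall subgroup of $H$, and (i) follows from
the Schur--Zassenhaus theorem.

Let $IN=H$ and let $p$ divide $|\Q|=[H:N]$. Then $I$ contains a $p$-element
$h\notin N$. Together with the Sylow subgroup $N_p$ it generates a cyclic
$p$-group, whose subgroups form a chain. Hence $N_p\leq\langle h\rangle\leq I$. It
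follows that $ID=H$, and (ii) follows because $|D|$ and $|H_0|$ are coprime.

If $N'$ is another kernel for $H$, then $NN'$ is $\omega$-cyclic because $NN'/N$ is
cyclic. So $NN'$ is cyclic, and $|N|=|N'|$ gives $N=N'$.

For (iv), take a pair $(y_0,D)$, with $y_0$ given by a surjective tensor functor
$\Phi_0:\C_{H_0}\to\End_\Q(\M)$. We must show that $\Phi_0$ extends to
$\C_{D\times H_0}$, uniquely up to isomorphism. The underlying homomorphism of an
extension is trivial on $D$ by coprimality. For $n\geq1$, restriction gives
\[
 H^n(D\times H_0,k^\times)\cong H^n(D,k^\times)\times H^n(H_0,k^\times).
\]
By (F2), the case $n=3$ gives a tensor functor with the required underlying
homomorphism. The case $n=2$, with $H^2(D,k^\times)=1$, shows that exactly one
isomorphism class of such functors restricts to $\Phi_0$. Equivariance is clear.
\end{proof}

\begin{theorem}
\label{thm:det}
Assume \eqref{eq:C}. For $y=(y_0,D)$ and $y'=(y_0',D')$ in $Y_\Q$,
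\begin{equation}
\label{eq:Gram}
 \langle\bar y,\bar y'\rangle=\frac1{|\Q|\,|\Gamma_{y_0}|}
 \sum_{g\in G,\ {}^gy_0'=y_0}\frac{|D\cap{}^gD'|^2}{|D|\,|D'|}.
\end{equation}
The matrix $M_\Q$ is positive definite, and its determinant is given by
\eqref{eq:introdet}.
\end{theorem}

\begin{proof}
Write $y=(H,m)$ and $y'=(H',m')$. Since $|HgH'|=|H||H'|/|I_g|$,
Lemma~\ref{lem:Mackey} gives
\[
 \langle\bar y,\bar y'\rangle=\frac1{|H||H'|}\sum_{g\in G}
 |I_g|\,\bigl\langle m|_{I_g},{}^gm'|_{I_g}\bigr\rangle.
\]
By Lemmas~\ref{lem:Mackey} and~\ref{lem:structure}(ii), a nonzero term requires
that $I_g$ contain $H_0$ and ${}^gH_0'$. These are the sets of $\pi'$-elements of $H$
and ${}^gH'$, so they coincide. Then $I_g=U\times H_0$ with $U=D\cap{}^gD'$, and the
two restrictions are the elements $(y_0,U)$ and $({}^gy_0',U)$ of $Y_\Q$. By
Lemma~\ref{lem:structure}, they have the same central cyclic kernel, of order
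$|U||H_0|/|\Q|$. By Lemma~\ref{lem:Clifford}, their pairing is
$|U||H_0|/(|\Q||\Gamma_{y_0}|)$ if ${}^gy_0'=y_0$, and is zero otherwise. This proves
\eqref{eq:Gram}.

Thus $M_\Q$ is block diagonal, with one block for each $G$-orbit of elements $y_0$.
Fix $y_0$ and put $T=G_{y_0}$. The block is indexed by the $T$-conjugacy classes of
the subgroups $D$ allowed in Lemma~\ref{lem:structure}(iv), a family closed under
taking subgroups. Let $\zeta(U,D)=1$ if $U$ is $T$-conjugate to a subgroup of $D$,
and $\zeta(U,D)=0$ otherwise. A cyclic group has at most one subgroup of each order,
and $n^2=\sum_{d\mid n}J_2(d)$. Hence
\[
 \sum_{g\in T}|D\cap{}^gD'|^2
 =\sum_{U\leq D}J_2(|U|)\,\#\{g\in T\mid U\leq{}^gD'\}
 =\sum_{[U]}\zeta(U,D)\,|N_T(U)|\,J_2(|U|)\,\zeta(U,D'),
\]
where the last sum runs over $T$-conjugacy classes. The matrix $\zeta$ is
unitriangular when the classes are ordered by size. So the block is positive
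definite, with determinant
\[
 \prod_{[D]}\frac{|N_T(D)|\,J_2(|D|)}{|\Q|\,|\Gamma_{y_0}|\,|D|^2}.
\]
For $y=(y_0,D)$ one has $G_y=N_T(D)$ and $\Gamma_y=\Gamma_{y_0}$, and the primes
dividing $|D|$ are those that divide $|N_y|$ but not $|\Q|$. This gives
\eqref{eq:introdet}.
\end{proof}

\section{Semisimplicity for twisted doubles}
\label{sect:main}

\subsection{The criterion over an arbitrary field}

\begin{theorem}
\label{thm:main}
Let $G$ be a finite group, let $\omega\in Z^3(G,k^\times)$, and let $F$ be a field of
characteristic $\ell$. If $\ell=0$, then $F\otimes R_G^\omega$ is semisimple if and
only if \eqref{eq:C} holds. If $\ell>0$, then it is semisimple if and only if
\begin{enumerate}
\item[\textup{(i)}] condition \eqref{eq:C} holds;
\item[\textup{(ii)}] $\ell\nmid|\BrPic(\Vect_{H/N}^\alpha)|$ whenever
$N\triangleleft H\leq G$ and $[\alpha]$ inflates to $[\omega|_H]$;
\item[\textup{(iii)}] for every subgroup $P\leq G$ of prime order $p$, one has
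$\ell\nmid p+1$ if $\omega$ is trivial on $P$, and $\ell\neq p$ otherwise.
\end{enumerate}
Whenever it is semisimple, the algebra is given by \eqref{eq:Wedderburn}.
\end{theorem}

\begin{proof}
By Propositions~\ref{prop:criterion} and~\ref{prop:singular}, condition
\eqref{eq:C} is necessary over every field. For $\ell=0$ it is sufficient by
Theorem~\ref{thm:det}. Let $\ell>0$. Condition (ii) is necessary by
Proposition~\ref{prop:criterion}. We therefore assume (i) and (ii), and prove that
semisimplicity is equivalent to (iii).

We record two consequences of (ii). First, $\BrPic(\Vect_{C_p})$ is the split
orthogonal group of $\mathbb F_p^2$ \cite[Corollary~1.2]{ENO1}, so
\begin{equation}
\label{eq:p-1}
 \ell\nmid2(p-1)\quad\text{if $\omega$ is trivial on a subgroup of prime order $p$.}
\end{equation}
Second, by (F2) and (F3) the stabilizer of $[\omega|_H]$ in $\Out(H)$ is a quotient
of a subgroup of $\BrPic(\C_H)$. Hence
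\begin{equation}
\label{eq:Out}
 \ell\nmid|\operatorname{Stab}_{\Out(H)}[\omega|_H]|\quad\text{for all }H\leq G.
\end{equation}

Suppose that $\ell\nmid|G|$. In \eqref{eq:introdet}, the numbers $|G_y|$, $|\Q|$,
$|\Gamma_y|$ and $p$ are prime to $\ell$. Every prime $p$ occurring there is the
order of a subgroup on which $\omega$ is trivial, and every such prime occurs for
$\Q=\Vect$. So all the determinants are nonzero in $F$ if and only if
$\ell\nmid p^2-1$ for these primes. By \eqref{eq:p-1}, this is (iii).

Suppose that $\ell$ divides $|G|$. Then (iii) implies that $\omega$ is trivial on
every subgroup of order $\ell$. Semisimplicity implies the same. Indeed, by
\eqref{eq:Gram} the row of $M_{\Vect}$ indexed by the trivial subgroup has entries
$[G:D]$, where $\omega$ is trivial on $D$. If this row is nonzero in $F$, then some
such $D$ contains a Sylow $\ell$-subgroup. We may therefore assume that $\omega$ is
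trivial on every subgroup of order $\ell$. By \eqref{eq:p-1}, $\ell$ is odd.

We claim that $G$ has no subgroup of order $\ell^2$. On $C_\ell\times C_\ell$, the
quadratic form defined by $\omega$ would vanish on every line, contrary to
\eqref{eq:C}. On $C_{\ell^2}$, the class of $\omega$ would lie in the kernel of the
restriction to $C_\ell$, which is the subgroup of order $\ell$ in
$H^3(C_{\ell^2},k^\times)\cong\mathbb Z/\ell^2$. The automorphism $x\mapsto x^{1+\ell}$
has order $\ell$ and acts on this cohomology group as multiplication by
$(1+\ell)^2$. It would fix the class, contrary to \eqref{eq:Out}.

So a Sylow $\ell$-subgroup $P$ has order $\ell$. By Lemma~\ref{lem:three}(c) and
Burnside's normal complement theorem, $G=K\rtimes P$. Conjugation by $P$ fixes
$[\omega|_K]$, so it is inner on $K$ by \eqref{eq:Out}. It is then trivial, since
$\ell\nmid|K|$. Thus $G=P\times K$ and $\C\simeq\Vect_P\bt\C_K$.

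Indecomposable bimodule categories are classified by subgroups of $G\times G$ with
$2$-cochains \cite{O}. Since $|P|$ and $|K|$ are coprime, these data split uniquely
into a $P$-part and a $K$-part. Hence external product gives
$R(\C)\cong R(\Vect_P)\otimes R(\C_K)$. The two Gram determinants of $\Vect_P$ are
$\ell^2-1$ and $1$, so Proposition~\ref{prop:criterion} gives
\[
 F\otimes R(\Vect_P)\cong\operatorname{Mat}_2(F)\times F[\BrPic(\Vect_P)].
\]
This algebra is separable, because $\ell\nmid2(\ell-1)$, and it has $F$ as a
quotient. So $F\otimes R(\C)$ is semisimple if and only if $F\otimes R(\C_K)$ is.
Conditions (i) and (ii) pass to $K$, and (iii) holds for $G$ if and only if it holds
for $K$. The case $\ell\nmid|G|$, applied to $K$, completes the proof.
\end{proof}

\begin{corollary}
\label{cor:untwisted}
Let $|G|=n>1$. The algebra $F\otimes\Kmod(\Rep(D(G)))$ is semisimple if and only if
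$G$ is cyclic and $2J_2(n)\neq0$ in $F$.
\end{corollary}

\begin{proof}
For $\omega=1$, condition \eqref{eq:C} says that $G$ is cyclic. Assume this, and let
$\ell>0$. If the algebra is semisimple, then (iii) and \eqref{eq:p-1} give
$\ell\nmid2(p^2-1)$ for $p\mid n$, and \eqref{eq:Out} gives $\ell\neq p$ when
$p^2\mid n$. Thus $\ell\nmid2J_2(n)$.

Conversely, let $\ell\nmid2J_2(n)$. Then (iii) holds. The target
$\Q=\Vect_Q^\alpha$ of a section has $Q$ cyclic, so $\Z(\Q)$ is pointed, and its
metric group $V$ is an extension of $Q$ by $\widehat Q$. By
\cite[Theorem~1.1]{ENO1}, $\BrPic(\Q)\cong\prod_{p\mid n}O(V_p)$. The group $V_p$ has
at most two generators, so every prime divisor of $|\Aut(V_p)|$ divides $p(p^2-1)$.
This number divides $J_2(n)$ if $p^2\mid n$. If $p^2\nmid n$, then $\alpha$ is trivial
on $Q_p$, and $|O(V_p)|$ is $1$ or $2(p-1)$. So (ii) holds.
\end{proof}

\subsection{Examples}

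\begin{example}
By Lemma~\ref{lem:three}, $\mathbb C\otimes R_G^\omega$ is semisimple for every
$\omega$ if $G$ is cyclic. For $G=Q_8$ it is semisimple exactly when
$[\omega]\neq1$. For $G=C_p\times C_p$ with $p$ odd, it is semisimple exactly when
the quadratic form of $\omega$ is non-degenerate.
\end{example}

\begin{example}
If $\omega$ is nontrivial on every subgroup of prime order, then every
$\omega$-cyclic subgroup embeds in its cyclic quotient, so \eqref{eq:C} holds. Let
$k=\mathbb C$, let $G$ be a finite subgroup of $SU(2)$ or $SO(3)$, and let
$[\omega]\in H^3(G,\mathbb C^\times)\cong H^4(G,\mathbb Z)$ be the second Chern class of
the defining complex representation. On a subgroup of prime order, this
representation is $\chi\oplus\chi^{-1}$ up to a trivial summand, with $\chi$ faithful.
So $[\omega]$ restricts to $-c_1(\chi)^2\neq0$, and $\mathbb C\otimes R_G^\omega$ is
semisimple. This covers all dihedral groups, $A_4$, $S_4$ and $A_5$.
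\end{example}

\begin{example}
\label{ex:S3}
For $G=S_3$, condition \eqref{eq:C} holds exactly when $\omega$ is nontrivial on
$C_3$. Let $\omega$ be the inflation of the nontrivial class on $C_2$. It is trivial
only on the subgroups $1$ and $C_3$, and Lemmas~\ref{lem:Mackey}
and~\ref{lem:Clifford} give
\[
 M_{\Vect}=\begin{pmatrix}6&2\\2&6\end{pmatrix}.
\]
The complexified ideal of height one is therefore semisimple, while
$\mathbb C\otimes R_G^\omega$ is not. For $\omega=1$ the two properties are equivalent
\cite[Corollary~4.10]{N}.
\end{example}

\section{Doubles of quasi-Hopf and Hopf algebras}
\label{sect:Hopf}

For a semisimple quasi-Hopf algebra $\sH$, the fusion category $\Rep(\sH)$ is
integral and $\Z(\Rep(\sH))\simeq\Rep(D(\sH))$. Hence
$\Kmod(\Rep(D(\sH)))\cong R(\Rep(\sH))$.

\subsection{Reduction to twisted doubles}

A metric group $(V,q)$ has the bicharacter $b(v,w)=q(v+w)q(v)^{-1}q(w)^{-1}$. A
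subgroup $L$ is isotropic if $q|_L=1$, and Lagrangian if in addition $L=L^\perp$. The
following computation is standard; compare \cite[Section~10]{ENO1}.

\begin{lemma}
\label{lem:dimension}
Let $\bigoplus_{g\in S}\B_g$ be a braided $S$-crossed fusion category whose neutral
component is pointed and non-degenerate, with metric group $(V,q)$. Every simple
object $X\in\B_g$ satisfies $\FPdim(X)^2=|(g-1)V|$.
\end{lemma}

\begin{proof}
Put $W=\{w\in V\mid w\otimes X\cong X\}$. Then $X\otimes X^*\cong\bigoplus_{w\in W}w$, so
$\FPdim(X)^2=|W|$. The crossed braiding gives
$v\otimes X\cong X\otimes v\cong g(v)\otimes X$, so $(g-1)V\subseteq W$.

For $v\in V^g$, fix an isomorphism $g(v)\cong v$. For simple $Z\in\B_g$, the composite
$v\otimes Z\to Z\otimes v\to g(v)\otimes Z\cong v\otimes Z$ is a nonzero scalar
$\lambda(Z)$ that depends only on the isomorphism class of $Z$. The hexagon axioms give
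$\lambda(w\otimes Z)=b(v,w)\lambda(Z)$. Hence $W\subseteq(V^g)^\perp=(g-1)V$.
\end{proof}

We also recall some geometry of a split quadratic space of dimension $2n>0$ over
$\mathbb F_p$ \cite[Chapter~11]{T}. Its Lagrangian subspaces fall into two families.
An isometry $g$ preserves each family if the rank of $g-1$ is even, and exchanges
them if it is odd.

\begin{theorem}
\label{thm:wgt}
Let $\A$ be an integral weakly group-theoretical fusion category that is not
group-theoretical. Then the classes of the Lagrangian algebras of $\Z(\A)$ are
linearly dependent in $K_0(\Z(\A))$, and $F\otimes R(\A)$ is not semisimple for any
field $F$.
\end{theorem}

\begin{proof}
The category $\B=\Z(\A)$ is integral and weakly group-theoretical
\cite[Proposition~4.1]{ENO2}. Let $\E=\Rep(S)$ be a maximal Tannakian subcategory
and let $A\in\E$ be the algebra of functions on $S$. The category $\B_A$ of
$A$-modules is an integral braided $S$-crossed fusion category, faithfully graded,
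with non-degenerate neutral component $\B_A^0$ \cite[Section~4]{DGNO}. Natale's
theorem \cite[Theorem~1.1]{Na} states that, for integral weakly group-theoretical
$\B$, this component is pointed. Let $(V,q)$ be its metric group. It has three
properties.
\begin{itemize}
\item It has a Lagrangian subgroup, since $\B_A^0$ is Witt equivalent to the center
$\B$ \cite[Section~5]{DMNO}.
\item It has no nonzero $S$-stable isotropic subgroup. The equivariantization of such
a subgroup would be a Tannakian subcategory properly containing $\E$.
\item It is nonzero. Otherwise $\E$ would be Lagrangian, so $\B\simeq\Z(\Vect_S^\omega)$
for some $\omega$ \cite[Theorem~4.64]{DGNO}, and $\A$ would be group-theoretical
\cite[Theorem~3.1]{ENO2}.
\end{itemize}

Choose a prime $p$ with $V_p\neq0$ and a Lagrangian subgroup $L$ of $V_p$. Let
$V[p]$ be the $p$-torsion of $V_p$, so that $V[p]=(pV_p)^\perp$ in $V_p$. The
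bicharacter is trivial on $W=pV_p\cap V[p]$, so $q|_W$ is a character. Its kernel is
isotropic and $S$-stable, hence zero. Therefore $L\cap W=0$, and so $L\cap pV_p=0$.
This gives $L\subseteq V[p]$, hence $pV_p\subseteq L^\perp=L$, and so $pV_p=0$.

If $p=2$, there is a unique $c\in V_2$ with $q(v)^2=b(v,v)=b(v,c)$ for all $v\in V_2$.
It is fixed by $S$ and lies in $L^\perp=L$, so $c=0$. Thus for every $p$ the form $q$
takes values in the $p$-th roots of unity on $V_p$, and $V_p$ is a split quadratic
space of dimension $2n$ over $\mathbb F_p$.

By Lemma~\ref{lem:dimension} and integrality, $|(g-1)V|$ is a square for every
$g\in S$. So $S$ preserves each family of Lagrangian subspaces of $V_p$. If $n=1$,
each family is a single isotropic line, which would be $S$-stable. Hence $n\geq2$.
For a Lagrangian subgroup $L\leq V$, put $\varepsilon(L)=\pm1$ according to the family
of its $p$-part. Let $v\in V$ be isotropic. Since $n\geq2$, some nonsingular vector of
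$V_p$ is orthogonal to $v$. The reflection in this vector, extended by the identity
on the other primary components, fixes $v$ and reverses $\varepsilon$. Therefore
\begin{equation}
\label{eq:ruling}
 \sum_L\varepsilon(L)\sum_{v\in L}[v]=0\quad\text{in }K_0(\B_A^0).
\end{equation}

Each $L$ gives a Lagrangian algebra $\bigoplus_{v\in L}v$ in $\B_A^0$. Regarded in $\B$,
it is a connected \'etale algebra $A_L$ containing $A$ \cite[Section~3]{DMNO}, and it
is Lagrangian because its dimension is $|S||L|$. By \eqref{eq:ruling},
$\sum_L\varepsilon(L)[A_L]=0$ in $K_0(\B)$.

It remains to see that terms of opposite signs are non-isomorphic algebras. For
$Z\in\E$, the free module $A\otimes Z$ is a multiple of the unit object of $\B_A$. So
$\Hom_\B(Z,v)=0$ for $v\neq0$, and $A$ is the largest subobject of $A_L$ in $\E$. An
algebra isomorphism $A_L\to A_{L'}$ thus restricts to an element of $\Aut(A)=S$. The
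action of $S$ on $\B_A$ twists module structures by these automorphisms, so $L'=g(L)$
for some $g\in S$. Hence $\varepsilon(L)=\varepsilon(L')$, and the relation is
nontrivial.

Isomorphism classes of Lagrangian algebras $A_i$ correspond to the basis elements
$x_i$ of $B(\A,\Vect)$ \cite[Proposition~4.8]{DMNO}. By \cite[Theorem~3.4]{N},
$x_i^\vee x_j=\dim\Hom_\B(A_i,A_j)$. This integer matrix is singular, so over any field
$F$ it has a null vector $w\neq0$. The products $x_ix_j^\vee$ are distinct basis
elements of $R(\A)$. Therefore the $x_iw^\vee$ span a nonzero left ideal of
$F\otimes R(\A)$, and its square is zero.
\end{proof}

\begin{corollary}
\label{cor:quasi}
Let $\sH$ be a semisimple quasi-Hopf algebra with $\Rep(\sH)$ weakly
group-theoretical. Then $F\otimes\Kmod(\Rep(D(\sH)))$ is semisimple if and only if
$\Rep(D(\sH))$ is braided equivalent to $\Rep(D^\omega(G))$ for a pair $(G,\omega)$
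that satisfies the conditions of Theorem~\ref{thm:main}.
\end{corollary}

\begin{proof}
Combine Theorems~\ref{thm:wgt} and~\ref{thm:main}.
\end{proof}

\subsection{Hopf algebras}

Let $\C=\Vect_G^\omega$ satisfy \eqref{eq:C}. By Lemma~\ref{lem:structure} with
$\Q=\Vect$, its indecomposable module categories $\M_D$ correspond to the conjugacy
classes of subgroups $D$ on which $\omega$ is trivial, and these subgroups are cyclic.
Since $\M_D^\vee\bt_\C\M_{D'}\simeq\Fun_\C(\M_D,\M_{D'})$
\cite[Proposition~3.5]{ENO1}, formula \eqref{eq:Gram} reads
\begin{equation}
\label{eq:rank}
 \rk\Fun_\C(\M_D,\M_{D'})=\sum_{g\in G}\frac{|D\cap{}^gD'|^2}{|D||D'|}
 =\sum_{g\in D\backslash G/D'}|D\cap{}^gD'|.
\end{equation}
The dual category $\End_\C(\M_D)$ has dimension $|G|$. By \eqref{eq:rank}, it is
pointed exactly when $D$ is normal. Its indecomposable module categories are the
categories $\Fun_\C(\M_D,\M_{D'})$ \cite{O}. So it has a fiber functor exactly when
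$G=DD'$ and $D\cap D'=1$ for some $D'$ on which $\omega$ is trivial.

\begin{lemma}
\label{lem:bicyclic}
Assume \eqref{eq:C}. Let $G=KL$ with $K\cap L=1$, and let $\omega$ be trivial on $K$
and on $L$. Then $K$ and $L$ are normal, and $\End_\C(\M_K)\simeq\Vect_{C_n}$ with
$n=|G|$.
\end{lemma}

\begin{proof}
Suppose first that one of the two subgroups is normal. The corresponding dual
category is pointed and has a fiber functor, so it is $\Vect_{\widetilde G}$ for a
group $\widetilde G$. By Theorem~\ref{thm:main} over $\mathbb C$ and Morita invariance,
$\widetilde G$ is cyclic. Every dual of $\Vect_{\widetilde G}$ is then pointed, so the
other subgroup is normal too, and the conclusion follows.

We now use induction on $|G|$, and may assume $G\neq1$. A product of two cyclic
groups is supersolvable \cite[Satz~VI.10.1]{H}. So for the smallest prime divisor $p$
of $|G|$, the group $G$ has a quotient of order $|G|_p=|K|_p|L|_p$. The image of $K$ or
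of $L$ in this $p$-group is proper. Hence one of them, say $K$, lies in a proper normal
subgroup $G'$ of $G$. Then $G'=KL'$ with $L'=L\cap G'$. By induction, $G'=K\times L'$ is
abelian and $\C_{G'}$ is Morita equivalent to $\Vect_{C_{|G'|}}$. Counting module
categories shows that the number of subgroups of $G'$ on which $\omega$ is trivial
equals the number of divisors of $|G'|$.

The cocycle is trivial on every subgroup of $G'$ each of whose Sylow subgroups lies in
$K$ or in $L'$. If $|K|=\prod_r r^{a_r}$ and $|L'|=\prod_r r^{b_r}$, there are
$\prod_r(a_r+b_r+1)$ such subgroups. This is the number of divisors of $|G'|$, so
there are no others. For $g\in L$, the cocycle is trivial on ${}^gK\leq G'$, and
${}^gK\cap L=1$. Hence ${}^gK\leq K$. Thus $K$ is normal, and the first paragraph
applies.
\end{proof}

\begin{theorem}
\label{thm:Hopf}
Let $\sH$ be a semisimple Hopf algebra of dimension $n>1$ with $\Rep(\sH)$ weakly
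group-theoretical, and let $F$ be a field. Then $F\otimes\Kmod(\Rep(D(\sH)))$ is
semisimple if and only if $\sH\cong k[C_n]$ and $2J_2(n)\neq0$ in $F$.
\end{theorem}

\begin{proof}
Suppose that the algebra is semisimple. By Theorems~\ref{thm:wgt} and~\ref{thm:main},
$\Rep(\sH)\simeq\End_\C(\M_K)$, where $\C=\Vect_G^\omega$ satisfies \eqref{eq:C}. The
forgetful functor of $\Rep(\sH)$ gives a subgroup $L$ as in Lemma~\ref{lem:bicyclic},
so $\Rep(\sH)\simeq\Vect_{C_n}$. Thus $\sH$ is commutative and its characters form a
cyclic group, which means that $\sH\cong k[C_n]$. The condition on $F$ and the
converse follow from Corollary~\ref{cor:untwisted}.
\end{proof}

For $F=\mathbb C$ this is \eqref{eq:introHopf}. The hypothesis on $\Rep(\sH)$ holds, for
example, whenever $\dim\sH$ has at most two prime divisors \cite[Theorem~1.6]{ENO2}.
Whether \eqref{eq:introHopf} holds without it remains open.

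\end{document}
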